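# An elementary proof of well-posedness for the damped plate equation with a random point force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnaubelt and Veraar proved existence, uniqueness and Hölder regularity for the structurally damped plate equation with a random point force in every dimension. For $d\ge2$ their solution lives in $L^q$ with $q<2$, and their proof rests on the theory of stochastic evolution equations in UMD spaces. We prove the full theorem from textbook facts about the heat semigroup and the Hilbert-space Itô integral. The main step is a weighted estimate for the increments of an Itô process.

## 1. Known results and what is new

Let $S\subset\mathbb R^d$ be a bounded domain, $\xi_0\in S$ and $\rho>0$. On $[0,T]\times S$ we consider

$$
\begin{gathered}
\ddot u+\Delta^2u-\rho\Delta\dot u=f(t,\xi,u,\dot u)+b(t,\xi,u,\dot u)\,\iota\dot W+\big(G(t,u,\dot u)+C(t,u,\dot u)\dot\beta_0\big)\delta_{\xi_0},\\
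u=\Delta u=0\ \text{ on }\partial S,\qquad u(0)=u_0,\quad \dot u(0)=u_1 .
\end{gathered}\tag{1}
$$

Maslowski [8] treated point noise for $d=1$ by Hilbert-space methods. For $d=1$ and $q\ge2$ one can also use Brzeźniak's theory [2]. The result for all $d$ and $1<q<d/(d-1)$ is Theorem 5.1 of Schnaubelt and Veraar [13]. They deduce it from the generation theorem of Carvalho, Cholewa and Dlotko [3] and the existence theory of van Neerven, Veraar and Weis [9, 10]. I know of no other proof of the full statement. The later pathwise approach of Pronk and Veraar [12] is set in spaces of type 2, which excludes $q<2$.

The contribution of this paper is a direct proof that replaces those ingredients as follows.

| Step | In [13], through [3, 9, 10] | Here |
|---|---|---|
| Semigroup and its fractional spaces | Generation theorem, interpolation, reiteration | A $2\times2$ matrix times the Laplacian |
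| Stochastic integral | UMD decoupling | Itô's integral at each point of $S$ |
| Stochastic convolution | $\gamma$-boundedness, Kalton–Weis multipliers, factorization | One increment estimate (Lemma 3) |
| Deterministic convolution | Type and vector-valued Besov spaces | The same estimate |

The new ingredients are Lemma 3 and the norms (12). Together they give a contraction on all of $[0,T]$ using only operator-norm bounds for the semigroup.

Other ideas are borrowed. Formula (9) is a form of the integration by parts in [12]. Norms with the time variable inside the spatial norm appear in [10] and in Antoni's thesis [1]. The exponential weight is Bielecki's device, and the coordinates $(-\Delta u,\dot u)$ are customary in plate theory. Lemma 2 is known in greater generality [9, 14]. We prove the case we need by a classical stopping argument of Burkholder–Gundy and Garsia type.

## 2. The theorem

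Let $\partial S$ be of class $C^2$, and let $1<q<d/(d-1)$, with any finite $q>1$ allowed if $d=1$. Let $L=-\Delta$ on $L^q=L^q(S)$, with $D(L)=W^{2,q}\cap W_0^{1,q}$. Put

$$X=D(L)\times L^q,\qquad A(u,v)=(v,-L^2u-\rho Lv),\qquad D(A)=D(L^2)\times D(L).$$

Lemma 1 shows that $A$ generates a semigroup $P$. We write $X_a$, $|a|\le1$, for its fractional power and extrapolation spaces. Fix

$$\theta_B\in[0,\tfrac12),\qquad \theta_C\in(\tfrac d{2q'},\tfrac12),\qquad \theta=\max\{\theta_B,\theta_C\}\in(0,\tfrac12).$$

The restriction on $q$ says exactly that $\theta_C$ exists.

For a function $\Phi:[0,T]\to\mathcal L(H,Y)$ and a measure $\mu$, the norm of $\gamma(\mu;H,Y)$ is $(\mathbb E\|\sum_j\gamma_j\int\Phi f_j\,d\mu\|_Y^2)^{1/2}$. Here $(f_j)$ is an orthonormal basis of $L^2(\mu;H)$ and the $\gamma_j$ are independent standard Gaussians. We omit $H$ if $H=\mathbb R$. These norms are needed only to state the theorem.

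**Hypotheses.**

**(A)** $W$ is a cylindrical $(\mathcal F_t)$-Brownian motion on a separable Hilbert space $H$, and $\beta_0$ is an independent real $(\mathcal F_t)$-Brownian motion. The operator $\iota$ is bounded from $H$ into some Lebesgue space on $S$. The maps

$$f,b:[0,T]\times\Omega\times S\times\mathbb R^2\to\mathbb R,\qquad G,C:[0,T]\times\Omega\times X\to\mathbb R$$

are jointly measurable and adapted. They are Lipschitz and of linear growth in the last variable, uniformly in the others. The initial value $(u_0,u_1):\Omega\to X$ is $\mathcal F_0$-measurable.

**(B)** The formula $B(t,u,v)h=(0,b(t,\cdot,u,v)\iota h)$ defines a map into $\mathcal L(H,X_{-\theta_B})$. For each $h$, the map $Bh$ is measurable, adapted, and continuous in $(u,v)$. Uniformly in $\omega$ and in absolutely continuous probability measures $\mu$ on $[0,T]$,

$$
\begin{aligned}
\|B(\cdot,\phi)-B(\cdot,\psi)\|_{\gamma(\mu;H,X_{-\theta_B})}&\le c\big(\|\phi-\psi\|_{\gamma(\mu;X)}+\|\phi-\psi\|_{L^2(\mu;X)}\big),\\
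\|B(\cdot,0)\|_{\gamma(\mu;H,X_{-\theta_B})}&\le c
\end{aligned}
$$

for all $\phi,\psi\in\gamma(\mu;X)\cap L^2(\mu;X)$.

These hypotheses follow from (A0)–(A3) and (H4) of [13]. As usual, we add the null sets to $\mathcal F_0$ and use progressively measurable versions of integrands.

**Solutions.** A measurable adapted $X$-valued process $U$ is a *mild solution* if, for each $t$, almost surely

$$
\begin{aligned}
U(t)={}&P(t)(u_0,u_1)+\int_0^tP(t-s)(0,f+G\delta_{\xi_0})\,ds\\
&+\int_0^tP(t-s)B\,dW+\int_0^tP(t-s)(0,C\delta_{\xi_0})\,d\beta_0 .
\end{aligned}\tag{2}
$$

The coefficients are evaluated at $(s,U(s))$. It is required that, almost surely, $(0,f)$ and $(0,G\delta_{\xi_0})$ are integrable in $X$ and $X_{-\theta_C}$ respectively, and that the two stochastic integrands have finite $X$-valued $\gamma$-norm on $(0,t)$.

A measurable adapted $u$ with paths in $W^{1,2}(0,T;L^q)$ is a *weak solution* if, for all $t$ and $\varphi\in D((L^*)^2)$, almost surely

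$$
\langle u(t)-u_0-tu_1,\varphi\rangle+\rho\int_0^t\langle u-u_0,L^*\varphi\rangle\,ds+\int_0^t\!\!\int_0^s\langle u(r),\Delta^2\varphi\rangle\,dr\,ds=\int_0^tR_\varphi\,ds,\tag{3}
$$

where

$$R_\varphi(t)=\int_0^t\big(\langle f,\varphi\rangle+G\varphi(\xi_0)\big)ds+\int_0^t\langle b\,\iota\,dW,\varphi\rangle+\int_0^tC\varphi(\xi_0)\,d\beta_0 .$$

Our solution will satisfy (3) for all $\varphi\in D(L^*)$, with $\langle u,\Delta^2\varphi\rangle$ read as $\langle Lu,L^*\varphi\rangle$.

Finally, $V^0_{\alpha,p}$ is the space of continuous adapted $X$-valued processes such that

$$\int_0^T\|(t-\cdot)^{-\alpha}U\|^p_{\gamma(0,t;X)}\,dt<\infty\quad\text{a.s.}$$

**Theorem.** *Under (A) and (B) there is a process $U=(u,\dot u)$ with the following properties.*

1. *For every $\alpha\in(0,\frac12)$ and $p\in[1,\infty)$, $U$ is the unique mild solution of (1) in $V^0_{\alpha,p}$, and $u$ is the unique weak solution with $(u,\dot u)\in V^0_{\alpha,p}$.*
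2. *Almost surely, $u\in C([0,T];W^{2,q}\cap W^{1,q}_0)$ and $\dot u\in C([0,T];L^q)$.*
3. *Let $\eta\in(0,\frac12]$, and suppose $u_0\in D(L^{1+\eta})$ and $u_1\in D(L^\eta)$ almost surely. If $\delta,\lambda\ge0$ and $\delta+\lambda<\min\{\eta,\frac12-\theta_B,\frac12-\theta_C\}$, then almost surely*
$$u\in C^\lambda([0,T];D(L^{1+\delta})),\qquad \dot u\in C^\lambda([0,T];D(L^\delta)).$$

The space $E_a$ of [13] is $D(L^{2a})$, so this contains [13, Theorem 5.1]. That theorem also assumes a $C^4$ boundary, $p>2$ and $\theta<\alpha-1/p$.

### Classical tools

Besides basic semigroup theory and Itô calculus, we use the following.

**(T1) The Dirichlet Laplacian** [5, 6, 7, 11]. For $1<q<\infty$, $L$ is invertible and $L^*$ is the corresponding operator on $L^{q'}$. The heat semigroup is holomorphic on $\operatorname{Re}z>0$, and $\|L^ae^{-zL}\|\lesssim|z|^{-a}$ for $a\ge0$ on each sector $|\arg z|\le\psi<\pi/2$. The eigenfunctions $e_k$, with $Le_k=\nu_ke_k$ and $\nu_k>0$, span a dense subspace of $L^q$ and of $L^{q'}$. If $2a>d/q'$, then $D((L^*)^a)\hookrightarrow C(\overline S)$.

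**(T2) Burkholder–Davis–Gundy in a Hilbert space** [4]. For independent Brownian motions $\beta_n$ and adapted Hilbert-space-valued $\Phi_n$,

$$\mathbb E\sup_{t\le T}\Big|\sum_n\int_0^t\Phi_n\,d\beta_n\Big|^q\le c_q\,\mathbb E\Big(\int_0^T\sum_n|\Phi_n|^2dt\Big)^{q/2}.$$

**(T3) Kolmogorov's criterion** [4]. A continuous Banach-space-valued process with $\|M(t)-M(s)\|_{L^p(\Omega)}\lesssim|t-s|^a$ is almost surely Hölder continuous of every positive order less than $a-1/p$.

**(T4) Gaussian sums in $L^q$.** For $x_j\in L^q$, Fubini's theorem gives

$$\mathbb E\Big\|\sum_j\gamma_jx_j\Big\|_q^q=c_q\Big\|\Big(\sum_j|x_j|^2\Big)^{1/2}\Big\|_q^q.$$

Hence a bounded operator on $L^q$ acts with the same norm on $L^q(S;\mathcal H)$ for every separable Hilbert space $\mathcal H$ (Marcinkiewicz–Zygmund). Since all moments of a Gaussian sum are comparable, the identity also shows that $L^q$-valued $\gamma$-norms are equivalent to square functions.

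## 3. Preparations

### Coordinates

Identify $X$ with $E=L^q(S;\mathbb R^2)$ through $(u,v)\mapsto(Lu,v)$, and write $\|\cdot\|$ for the norm of $E$. The initial value becomes $x_0=(Lu_0,u_1)$, and

$$A=-JL,\qquad J=\begin{pmatrix}0&-1\\1&\rho\end{pmatrix}.$$

**Lemma 1.** *$A$ generates a $C_0$-semigroup $P$ with $\|L^aP(t)\|\lesssim_a t^{-a}$ for all $t>0$ and $a\ge0$. The norm of $X_a$ is equivalent to $\|L^a\cdot\|$.*

*Proof.* The eigenvalues of $J$ solve $z^2-\rho z+1=0$, so they have positive real part. Enclose them by a contour in the open right half-plane and put

$$P(t)=\frac1{2\pi i}\oint(z-J)^{-1}e^{-tzL}\,dz .$$

The bounds follow from (T1). For $y\in\mathbb R^2$ we have $P(t)(ye_k)=(e^{-t\nu_kJ}y)e_k$. By density, $P$ is a real $C_0$-semigroup. The span of the vectors $ye_k$ is invariant under $P$ and under the heat semigroup, so it is a core for both generators. Thus the generator of $P$ is $-JL$.

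For $a>0$, the bounded operators $(-A)^{-a}$ and $J^{-a}L^{-a}$ agree on this span and are therefore equal. The matrix $J^{-a}$ is invertible, which gives the last assertion. ∎

By (T1), $\delta_{\xi_0}\in D((L^*)^{\theta_C})^*$. In particular $g=L^{-\theta}\delta_{\xi_0}\in L^q$. Let $(h_n)_{n\ge1}$ be an orthonormal basis of $H$, and put $\beta_n=Wh_n$. Define the $E$-valued coefficients

$$F=(0,L^{-\theta}f+Gg),\qquad \Sigma_0=(0,Cg),\qquad \Sigma_n=L^{-\theta}Bh_n\quad(n\ge1).$$

All have first component zero. Write $\Sigma=(\Sigma_n)_{n\ge0}$ and $|\Sigma|^2=\sum_n|\Sigma_n|^2$.

A *weight* is a function $0\le w\in L^1(0,T)$, extended by zero. Put

$$[\phi]_w=\Big\|\Big(\int_0^Tw(t)|\phi(t)|^2dt\Big)^{1/2}\Big\|_{L^q(S)},\qquad \{\phi\}_w=\Big(\int_0^Tw(t)\|\phi(t)\|^2dt\Big)^{1/2}.$$

An interval used as a subscript stands for its indicator function restricted to $(0,T)$.

By (T4), $[\cdot]_w$ is equivalent to the $\gamma$-norm for $\mu=w\,dt$, and

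$$[Q\phi]_w\lesssim\|Q\|\,[\phi]_w\qquad(Q\in\mathcal L(E)).\tag{4}$$

Hypotheses (A) and (B), the latter applied to the normalization of $w\,dt$, give

$$
\begin{aligned}
\{F(\phi)-F(\psi)\}_w+[\Sigma(\phi)-\Sigma(\psi)]_w&\lesssim[\phi-\psi]_w+\{\phi-\psi\}_w,\\
\{F(0)\}_w+[\Sigma(0)]_w&\lesssim\|w\|_1^{1/2}.
\end{aligned}\tag{5}
$$

These bounds are uniform in $\omega$ and $w$, and hold whenever both norms of $\phi$ and $\psi$ are finite. For $\Sigma_0$ we used that $[a(\cdot)g]_w=\|g\|_q\|a\|_{L^2(w)}$ for scalar functions $a$.

We may assume that **$x_0$ has moments of all orders**. To arrange this, replace $\mathbb P$ by the equivalent probability measure $c\,e^{-\|x_0\|}\mathbb P$. Its density is $\mathcal F_0$-measurable, so the Brownian motions, the stochastic integrals and the assertions of the theorem are unaffected.

### The stochastic integral

**Lemma 2.** *Let $\mathcal H$ be a separable Hilbert space and $q\le p<\infty$. Let $\Phi_n$ be adapted $L^q(S;\mathcal H)$-valued processes such that $R=[\Phi]_{(0,T)}\in L^p(\Omega)$. Then $I(t)=\sum_n\int_0^t\Phi_n\,d\beta_n$, taken pointwise on $S$, is a continuous $L^q(S;\mathcal H)$-valued process, and*

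$$\mathbb E\sup_{t\le T}\|I(t)\|^p\le c_{p,q}\,\mathbb ER^p .$$

*Proof.* Let $p=q$. Apply (T2) at each point of $S$ and integrate over $S$. This defines $I$, with the stated bound, as an element of

$$L^q\big(S;L^q(\Omega;C([0,T];\mathcal H))\big)\subset L^q\big(\Omega;C([0,T];L^q(S;\mathcal H))\big).$$

The integral commutes with stopping and with bounded linear functionals. This is clear for integrands that are simple functions of $\xi$, and those are dense. In particular, it agrees with the integral used in [13].

Let $p>q$. By stopping, we may assume that $I^*=\sup_t\|I(t)\|$ is bounded. For $a>0$ let $\tau=T\wedge\inf\{t:\|I(t)\|\ge a\}$. The case $p=q$, applied to $1_{(\tau,T]}\Phi$, gives

$$\mathbb E(I^*-a)_+^q\lesssim\mathbb E\big(R^q1_{\{I^*\ge a\}}\big).$$

Multiply by $a^{p-q-1}$ and integrate over $a>0$. This gives $\mathbb E(I^*)^p\lesssim\mathbb E\big(R^q(I^*)^{p-q}\big)$, and Hölder's inequality finishes the proof. ∎

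### The fixed point map

Let $\max\{2,q\}\le p<\infty$. For an $E$-valued process $U$ define

$$
N_w(U)=\begin{cases}\big\|[U]_w\big\|_{L^p(\Omega)},&q\le2,\\[2pt]
\big(\int_0^Tw(t)\|U(t)\|^2_{L^p(\Omega;E)}\,dt\big)^{1/2},&q>2.\end{cases}
$$

The second case occurs only for $d=1$. In both cases $N_w$ increases with $w$, and $N_{cw}=\sqrt c\,N_w$. Minkowski's inequality and (4) give

$$\big\|[U]_w+\{U\}_w\big\|_{L^p(\Omega)}\le2N_w(U),\qquad N_w(QU)\lesssim\|Q\|N_w(U).\tag{6}$$

Call $U$ *admissible* if it is measurable, adapted and $N_{(0,T)}(U)<\infty$. For such $U$, (5), (6) and Lemma 2 define the continuous $E$-valued process

$$M_U(t)=\int_0^tF(s,U(s))\,ds+\sum_{n\ge0}\int_0^t\Sigma_n(s,U(s))\,d\beta_n(s).\tag{7}$$

Set $M_U(t)=0$ for $t<0$, and write $D_rM(t)=M(t)-M(t-r)$.

Let $K(r)=JL^{1+\theta}P(r)=-\frac d{dr}L^\theta P(r)$. By Lemma 1,

$$\|L^aK(r)\|\lesssim r^{-1-\theta-a}\quad(a\ge0),\qquad \int_t^\infty K(r)\,dr=L^\theta P(t).\tag{8}$$

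We will find the solution as the fixed point of

$$\mathcal TU(t)=P(t)x_0+\int_0^\infty K(r)\,D_rM_U(t)\,dr .\tag{9}$$

All integrals involving $K$ will be estimated by

$$\int_0^\infty r^{-1-a}\min\{r,h\}^\zeta\,dr=c_{a,\zeta}\,h^{\zeta-a}\qquad(0<a<\zeta).\tag{10}$$

## 4. The increment estimate and the contraction

For a weight $w$ and $r>0$, define the bounded weight

$$w_r(s)=\int_s^{s+r}w(t)\,dt\qquad(0<s<T).$$

Let $\mathbf 0$ be the zero process. Let $\mathbf 1$ be a fixed unit vector of $E$, viewed as a constant process, so that $N_w(\mathbf 1)=\|w\|_1^{1/2}$.

**Lemma 3.** *Let $(M,Z)$ be either $(M_U-M_V,\,U-V)$ with $U,V$ admissible, or $(M_{\mathbf 0},\mathbf 1)$. Then*

$$\|D_rM(t)\|_{L^p(\Omega;E)}\lesssim N_{(t-r,t)}(Z),\qquad N_w(D_rM)\lesssim N_{w_r}(Z),\tag{11}$$

*with constants independent of $t,r,w,U,V$.*

*Proof.* Write $dM=\Psi\,ds+\sum_n\Phi_n\,d\beta_n$. By (5) and (6),

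$$\big\|\{\Psi\}_v+[\Phi]_v\big\|_{L^p(\Omega)}\lesssim N_v(Z)$$

for every bounded weight $v$. Take $v=1_{(t-r,t)}$. The first estimate then follows from Cauchy–Schwarz and Lemma 2.

If $q>2$, square the first estimate and integrate against $w(t)\,dt$. This gives the second, because $\int w(t)1_{(t-r,t)}(s)\,dt=w_r(s)$.

If $q\le2$, take $\mathcal H=L^2(w\,dt;\mathbb R^2)$. Put $\chi_s=1_{[s,s+r)}$, so that $\|\chi_s\|^2_{L^2(w)}=w_r(s)$. Viewing the whole path $D_rM$ as one random vector, we have

$$D_rM=\int_0^T\chi_s\otimes\Psi(s)\,ds+\sum_n\int_0^T\chi_s\otimes\Phi_n(s)\,d\beta_n(s)\qquad\text{in }L^q(S;\mathcal H).$$

To check this, pair both sides with $e_k$ in space and with $h\in L^2(w)$ in time. With $M^k=\langle M,e_k\rangle$, the identity becomes the ordinary integration by parts formula

$$\int_0^Th(t)w(t)\,D_rM^k(t)\,dt=\int_0^T\Big(\int_s^{s+r}hw\,dt\Big)dM^k(s).$$

Now apply the triangle inequality to the drift and Lemma 2 to the stochastic integral:

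$$N_w(D_rM)\lesssim\Big\|\int_0^Tw_r(s)^{1/2}\|\Psi(s)\|\,ds+[\Phi]_{w_r}\Big\|_{L^p(\Omega)}.$$

The time integral is at most $\sqrt T\,\{\Psi\}_{w_r}$, so the right-hand side is $\lesssim N_{w_r}(Z)$. ∎

We next choose a class of weights on which $w\mapsto w_r$ is small. For $1<m\le\infty$ and $\kappa>0$, put

$$|||U|||=\sup\big\{N_w(U):\ \|e^{\kappa\cdot}w\|_{L^m(0,T)}\le1\big\}.\tag{12}$$

This norm dominates a multiple of $N_{(0,T)}$, and hence of the norm of $L^2(\Omega\times(0,T);E)$. For $m=\infty$ it is equivalent to $N_{(0,T)}$.

**Lemma 4.** *For every $p$ and $m$ as above, there is $\kappa$ such that $|||\mathcal T\mathbf 0|||<\infty$ and*

$$|||\mathcal TU-\mathcal TV|||\le\tfrac12|||U-V|||\qquad\text{for all admissible }U,V.$$

*Proof.* We have

$$e^{\kappa s}w_r(s)=\int_0^re^{-\kappa h}\,e^{\kappa(s+h)}w(s+h)\,dh.$$

Therefore $\|e^{\kappa\cdot}w_r\|_m\le\min\{r,1/\kappa\}\,\|e^{\kappa\cdot}w\|_m$. For either pair $(M,Z)$ in Lemma 3, it follows that

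$$|||D_rM|||\lesssim\min\{r,1/\kappa\}^{1/2}\,|||Z|||.$$

By (6), (8) and (10),

$$\int_0^\infty|||K(r)D_rM|||\,dr\le c\,\kappa^{\theta-1/2}\,|||Z|||,$$

with $c$ independent of $\kappa$. The case $m=\infty$ shows that the integral in (9) converges absolutely for almost every $(t,\omega)$ when $U$ is admissible. Since $\theta<\frac12$, we can choose $\kappa$ with $c\kappa^{\theta-1/2}\le\frac12$. Minkowski's integral inequality then gives the contraction estimate and bounds the integral term of $\mathcal T\mathbf 0$.

For the remaining term, write

$$P(t)x_0=P(T)x_0+\int_0^T1_{(0,r)}(t)\,JLP(r)x_0\,dr.$$

The weights in (12) satisfy $\int_0^rw\le r^{2\varepsilon}$, where $2\varepsilon=1-1/m>0$. Hence

$$|||P(\cdot)x_0|||\lesssim\Big(T^\varepsilon+\int_0^Tr^{\varepsilon-1}dr\Big)\|x_0\|_{L^p(\Omega;E)}<\infty.\qquad∎$$

## 5. Proof of the theorem

### Step 1. The fixed point

The iterates $\mathcal T^j\mathbf 0$ do not depend on $p,m,\kappa$. By Lemma 4, their successive differences decrease geometrically in each of the norms chosen there. They therefore converge in $L^2(\Omega\times(0,T);E)$ to an adapted process $U$. By Fatou's lemma they also converge to $U$ in each of those norms. Thus $U=\mathcal TU$ almost everywhere, and

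$$N_w(U)\le c_{p,m}\|w\|_m^{1/2}\qquad\text{for all }p\ge\max\{2,q\},\ m>1\text{ and all weights }w.\tag{13}$$

### Step 2. Regularity

Write $M_U=(M_U-M_{\mathbf 0})+M_{\mathbf 0}$. The first estimate in (11), together with (13), gives

$$\|D_rM_U(t)\|_{L^p(\Omega;E)}\lesssim r^{1/(2m)}.$$

Here $p$ can be arbitrarily large and $m$ arbitrarily close to $1$. By (T3), almost surely $M_U$ is $\zeta$-Hölder for every $\zeta<\frac12$. On such a path,

$$\|D_rM_U(t)-D_rM_U(s)\|\lesssim\min\{r,|t-s|\}^\zeta,\qquad D_rM_U(0)=0 .$$

Let $Y(t)$ be the integral in (9). Suppose $\delta\ge0$ and $\theta+\delta<\zeta$. By (8) and (10), this integral converges in $D(L^\delta)$ for every $t$, and

$$\|L^\delta(Y(t)-Y(s))\|\lesssim|t-s|^{\zeta-\theta-\delta}.\tag{14}$$

Replace $U$ by the continuous adapted process $P(\cdot)x_0+Y$. This does not change $M_U$, so now $U(t)=\mathcal TU(t)$ for all $t$.

If $x_0\in D(L^\eta)$ and $\delta<\eta$, Lemma 1 gives $\|\frac d{dt}L^\delta P(t)x_0\|\lesssim t^{\eta-\delta-1}\|L^\eta x_0\|$. Hence $P(\cdot)x_0\in C^{\eta-\delta}([0,T];D(L^\delta))$. Together with (14), this proves assertions 2 and 3 once we know that $U=(Lu,\dot u)$. That is shown in Step 3.

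Given $\alpha\in(0,\frac12)$, choose $1<m<1/(2\alpha)$. The weights $w(s)=(t-s)^{-2\alpha}1_{(0,t)}(s)$ are bounded in $L^m$, uniformly in $t$. So (6) and (13) give

$$\sup_{t\le T}\mathbb E\,\|(t-\cdot)^{-\alpha}U\|_{\gamma(0,t;E)}^p<\infty$$

for all large $p$, and hence for all finite $p$. Thus $U\in V^0_{\alpha,p}$.

### Step 3. The fixed point is a mild and a weak solution

For $x\in E$ put $x^k=\langle x,e_k\rangle\in\mathbb R^2$. By (T1), these coefficients determine $x$. For a continuous process $U^k$, the following three equations in $\mathbb R^2$, each required for all $t$, are equivalent:

$$U^k(t)=x_0^k-\nu_kJ\int_0^tU^k\,ds+\nu_k^\theta M_U^k(t),\tag{15a}$$

$$U^k(t)=e^{-t\nu_kJ}x_0^k+\nu_k^\theta\int_0^te^{-(t-s)\nu_kJ}\,dM_U^k(s),\tag{15b}$$

$$U^k(t)=e^{-t\nu_kJ}x_0^k+\int_0^\infty\nu_k^{1+\theta}Je^{-r\nu_kJ}D_rM_U^k(t)\,dr.\tag{15c}$$

The first equivalence is variation of constants. The second is integration by parts, together with $\int_0^\infty\nu_kJe^{-r\nu_kJ}dr=I$. Our process satisfies (15c), because $U=\mathcal TU$.

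*Mild solution.* Equation (15b) is (2) paired with $e_k$, so it suffices to show that the integrals in (2) exist. The drift terms are integrable by continuity of $U$, linear growth, and $\|L^\theta P(t)\|\lesssim t^{-\theta}$. By (8), the stochastic integrands together form the sequence

$$\Xi(s)=L^\theta P(t-s)\Sigma(s,U(s))=\int_0^\infty K(r)\,1_{(t-r,t)}(s)\,\Sigma(s,U(s))\,dr\qquad(0<s<t).$$

Choose $1<m<1/(2\theta)$. Then (4)–(6), (13) and (10) give

$$\big\|[\Xi]_{(0,t)}\big\|_{L^p(\Omega)}\lesssim\int_0^\infty r^{-1-\theta}\min\{r,T\}^{1/(2m)}\,dr<\infty.$$

So the required $\gamma$-norms are finite, and Lemma 2 provides the integrals.

*Weak solution.* The equations (15a), taken for all $k$, say that

$$L^{-1}(U(t)-x_0)+J\int_0^tU\,ds=L^{\theta-1}M_U(t).$$

Write $U=(Lu,v)$. The first component reads $u(t)=u_0+\int_0^tv\,ds$, so $v=\dot u$. Pairing the second component with $L^*\varphi$, for $\varphi\in D(L^*)$, gives

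$$\langle\dot u(t)-u_1,\varphi\rangle+\int_0^t\langle Lu+\rho\dot u,L^*\varphi\rangle\,ds=R_\varphi(t).\tag{16}$$

Integrating in $t$ gives (3).

### Step 4. Uniqueness

Let $V\in V^0_{\alpha,p}$, for any $\alpha$ and $p$ as in the theorem, be a mild solution or the pair associated with a weak solution. Since $(t-s)^{-\alpha}\ge T^{-\alpha}$, almost surely $[V]_{(0,t)}<\infty$ for almost every $t$, and hence for every $t<T$. By (5), pairing the integrands in (7) with $e_k$ defines $\mathbb R^2$-valued Itô processes $M_V^k$ on $[0,T)$.

If $V$ is mild, pairing (2) with $e_k$ gives (15b) for $V$. If $V$ comes from a weak solution $u$, take $\varphi=e_k$ in (3). Setting $t=0$ gives $u(0)=u_0$, and differentiating gives (16). These yield (15a) for $V$. In both cases $V$ satisfies (15c) on $[0,T)$, and $V(0)=x_0$.

Fix $t_0<T$ and $n\ge1$, and let

$$\tau=t_0\wedge\inf\big\{t:\ \|U(t)-V(t)\|+[U-V]_{(0,t)}\ge n\big\}.$$

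The process inside the braces is continuous, adapted and starts at zero. Let $\widetilde V$ equal $V$ on $[0,\tau]$ and $U$ afterwards. By the choice of $\tau$, the process $\widetilde V$ is admissible for every moment exponent.

On $[0,\tau]$ we have $M^k_{\widetilde V}=M^k_V$. So (15c) shows that $V=\mathcal T\widetilde V$ almost everywhere there. Consequently

$$U-\widetilde V=1_{[0,\tau]}\,(\mathcal TU-\mathcal T\widetilde V).$$

Lemma 4 with $m=\infty$ gives

$$|||U-\widetilde V|||\le\tfrac12|||U-\widetilde V|||<\infty.$$

Hence $U=V$ almost everywhere on $[0,\tau]$. Let $n\to\infty$ and then $t_0\uparrow T$. By continuity, $U$ and $V$ are indistinguishable. ∎

**Remark.** The operator $L$ entered only through (T1). The operator $(-\Delta)^{1/2}$ has the same properties, with the embedding into $C(\overline S)$ valid for $a>d/q'$. The same proof therefore covers the damped wave equation of [13, Section 6], for $1<q<2d/(2d-1)$ and $\theta_C\in(d/q',\frac12)$.
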